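\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\def\CC{\mathbf{C}}
\def\ZZ{\mathbf{Z}}

\begin{document}
\title[Generalized Pauli constraints]{Generalized Pauli constraints and
the distance to a Slater determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Pauli's principle is the only constraint on the occupation numbers
$\lambda_1\ge\lambda_2\ge\cdots$ of a pure state of $N$ fermions as soon as
$\lambda_1+\cdots+\lambda_N\le N-3$, and we find the optimal constant for each $N$.
We also determine the exponential order of the volume removed by the generalized
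Pauli constraints. This settles two questions left open by Reuvers \cite{re}.
\end{abstract}

\maketitle

\section{Introduction}

A pure state of $N$ fermions is a unit vector in $\wedge^NV$, where $V$ is a Hermitian
space of dimension $d$. Its {\it occupation numbers} $\lambda_1\ge\cdots\ge\lambda_d$ are
the eigenvalues of its one-particle density matrix. They add up to $N$, and by Pauli's
principle they lie between $0$ and $1$. These conditions define the Pauli polytope $P_{N,d}$,
and Coleman proved that mixed states obey no others \cite{co}. Pure states only fill a
smaller polytope $F_{N,d}$, the moment polytope of $\mathbf{P}(\wedge^NV)$, which also governs
the asymptotic support of the plethysms $S^n(\wedge^NV)$. To describe it is the pure
$N$-representability problem. The additional inequalities are known as {\it generalized
Pauli constraints}. They were found for $(N,d)=(3,6)$ in \cite{bd}, and Altunbulak and Klyachko
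expressed them in general through Schubert calculus \cite{ak}. Explicit lists, however, have to be
computed one pair $(N,d)$ at a time (see \cite{bdr} for a recent algorithm, and \cite{mt}
for an inner approximation by doubly excited states).

It is therefore natural to ask where in $P_{N,d}$ these constraints can matter at all. The best
answer we know of is due to Reuvers \cite{re}. He showed that $\lambda\in P_{N,d}$ belongs to
$F_{N,d}$ if
\begin{equation}\label{old}
\lambda_i\le \frac{N-i+1}{N-i+9}\qquad\text{for some } i\le N-7 .
\end{equation}
He deduced that the excluded proportion
$\varepsilon_{N,d}=1-\vol F_{N,d}/\vol P_{N,d}$ tends to zero with $d$, when $N\ge 8$ is fixed
and when $N$ is proportional to $d$. On the basis of numerical experiments he expected that
the nontrivial boundary of $F_{N,d}$ stays closer to the Slater point $(1^N,0^{d-N})$ than
\eqref{old} shows \cite[III.B]{re}, and that the volumes also converge for smaller $N\ge 4$
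\cite[Figure 1]{re}.

In this paper we answer both questions in a sharp form. Let
$$\delta(\lambda)=\sum_{i>N}\lambda_i=N-(\lambda_1+\cdots+\lambda_N),\qquad
\kappa_N=\max\Big(2,\frac{3N}{N+3}\Big)<3.$$
Thus $2\delta$ is the $\ell^1$ distance to the Slater point. We prove (Theorem \ref{main}) that
{\it every $\lambda\in P_{N,d}$ with $\delta(\lambda)\ge\kappa_N$ comes from a pure state}, for
any finite or infinite $d$, and that for each $N\ge2$ no smaller constant has this property.
For comparison, \eqref{old} forces $\delta\ge4$, is void for $N\le 7$, and misses points where
$\delta$ is of order $\log N$. We then compute $\varepsilon_{N,d}$ up to a subexponential
factor, uniformly in $N$ (Theorem \ref{volume}). In particular
$$\lim_{d\to\infty}\varepsilon_{N,d}^{1/d}=\frac2N,$$
so the volumes converge for every $N\ge3$. The upper bound for this rate obtained in \cite{re}
is $\min(\frac{N+7}2,\sqrt{32N})/N$. When $N$ is proportional to $d$ we find
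$\varepsilon_{N,d}=d^{-d}e^{O(d)}$, where the known upper bound was $d^{-d/2}e^{O(d)}$.
We do not determine the individual facets of $F_{N,d}$ in the region that remains.

The general strategy is that of \cite{re}: most vertices of $P_{N,d}$ come from pure states, and
by convexity it is enough to find good substitutes for the others. Section 2 is preparatory.
In 2.1 we encode occupation numbers by probability measures on $\ZZ$, for which only the atoms
$\pm1,\pm2$ cause trouble, and in 2.2 we collect vectors with scalar density matrices.
In 3.1 we assemble them into states that absorb these four atoms. We deduce the sufficient
condition in 3.2, prove its optimality in 3.3, and give applications to plethysm and to spin
in 3.4. Section 4 is devoted to the volume.

\section{Occupation numbers and balanced vectors}

\subsection{Occupation numbers as probability measures}
An endomorphism $X$ of $V$ acts as a derivation on $\wedge^NV$, and more generally on any Schur
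module $S_\nu V$. The {\it density} of a vector $\psi$, not necessarily of norm one, is the
positive semidefinite operator $\gamma_\psi$ on $V$ defined by
$\tr(\gamma_\psi X)=\langle\psi,X\psi\rangle$. We will use two known results.

\begin{thm}[{\cite{ki}, \cite[Appendix]{ne}}]\label{convex}
The ordered spectra of the densities of the unit vectors of $S_\nu V$ form a rational convex
polytope. Its rational points are the $\mu/n$ such that $S_\mu V$ occurs in $S^n(S_\nu V)$,
$n\ge1$.
\end{thm}

\begin{thm}[{\cite{ak}, see also \cite[III.B]{re}}]\label{flat}
Let $0<N<d$. The point $(N/d,\ldots,N/d)$ lies outside $F_{N,d}$ if and only if
$\min(N,d-N)=1$, or $\min(N,d-N)=2$ and $d$ is odd.
\end{thm}

A subspace $B\subset V$ grades $\wedge V=\wedge B\otimes\wedge B^\perp$ by the number of
particles in $B$. An endomorphism of $V$ changes this number by at most one, and preserves it
if it preserves $B$ and $B^\perp$. This gives two standard rules.
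\begin{itemize}
\item[(R1)] If $\psi=\sum_k\psi_k$ is the decomposition according to this grading, then
$\gamma_\psi$ and $\sum_k\gamma_{\psi_k}$ have the same diagonal blocks on $B$ and $B^\perp$.
Each $\gamma_{\psi_k}$ is block diagonal.
\item[(R2)] If $\psi'$ and $\psi''$ are homogeneous for this grading, with degrees that differ by
at least two, then $\gamma_{\psi'+\psi''}=\gamma_{\psi'}+\gamma_{\psi''}$.
\end{itemize}

\begin{df}[Profiles]
A profile is a finitely supported probability measure $m$ on $\ZZ$ with mean zero.
The profile of $\lambda\in P_{N,d}$ is given by
$$m_j=\lambda_{N+j}-\lambda_{N+j+1},\qquad -N\le j\le d-N,$$
where $\lambda_0=1$ and $\lambda_{d+1}=0$. It is called pure if $\lambda\in F_{N,d}$.
\end{df}

Since $\lambda_{N+i}=\sum_{j\ge i}m_j$, this is an affine bijection between $P_{N,d}$ and the
profiles supported in $[-N,d-N]$. We have
$$\delta=\sum_{j>0}jm_j=\sum_{j<0}|j|m_j,\qquad \lambda_N-\lambda_{N+1}=m_0.$$
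Adding an entry $1$ or $0$ to $\lambda$ does not change its profile. It does not affect purity
either: a vector $e$ has occupation $1$ exactly when it divides $\psi$, and occupation $0$ exactly
when $\psi\in\wedge^Ne^\perp$. So purity is a property of the profile alone. By Theorem \ref{convex}
the pure profiles form a convex set. It contains the Dirac mass at $0$, which is the Slater point.
It is stable under the reflection $j\mapsto-j$, because the Hodge star replaces the
$\lambda_i$ by the $1-\lambda_i$.

For $a,v\ge1$ we denote by $\pi_{a,v}$ the unique profile supported on $\{-a,v\}$. It is that of
$a$ particles with constant occupation numbers in dimension $a+v$. Hence
\begin{equation}\label{two}
\delta(\pi_{a,v})=\frac{av}{a+v}<\min(a,v),\qquad \pi_{a,v}\text{ is pure if } a,v\ge3 .
\end{equation}

We also need a necessary condition, of the same elementary kind as the inequality of \cite{bd}.

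\begin{lemma}\label{nec}
If $\lambda\in F_{N,d}$, then $\lambda_N\ge1-\sum_{i<N}(1-\lambda_i)$. Moreover
$\delta(\lambda)\ge1-\lambda_N+\lambda_{N+1}$.
\end{lemma}

\begin{proof}
Let $B$ be spanned by the first $N-1$ eigenvectors $e_1,\ldots,e_{N-1}$ of $\gamma_\psi$.
The component of $\psi$ with $N-1$ particles in $B$ is $e_1\wedge\cdots\wedge e_{N-1}\wedge x$ for
some $x\in B^\perp$. By (R1) we have $\lambda_N\ge\|x\|^2$ and
$\sum_{i<N}(1-\lambda_i)\ge1-\|x\|^2$. This proves the first inequality, which can be written
$\delta\ge2(1-\lambda_N)$. Its reflection is $\delta\ge2\lambda_{N+1}$, and we average the two.
\end{proof}

\subsection{Balanced vectors}
Let $B$ and $C$ be Hermitian spaces of dimensions $b$ and $c$. A unit vector of $\wedge^lC$ is
{\it balanced} if its density is scalar. A unit vector of
$\wedge^kB\otimes\wedge^lC\subset\wedge^{k+l}(B\oplus C)$ is {\it balanced} if its density is scalar
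on $B$ and scalar on $C$. These scalars are then $k/b$ and $l/c$.

\begin{lemma}\label{pairs}
If $c$ is even, $\wedge^2C$ has an orthonormal basis of balanced vectors.
\end{lemma}

\begin{proof}
The edges of the complete graph on $c$ vertices can be partitioned into $c-1$ perfect matchings.
For each of these matchings, say $\{i_1,j_1\},\ldots,\{i_{c/2},j_{c/2}\}$, and each $\zeta$ with
$\zeta^{c/2}=1$, take $\sqrt{2/c}\,\sum_s\zeta^se_{i_s}\wedge e_{j_s}$. These $\binom c2$ vectors
are orthonormal and balanced.
\end{proof}

Fix an orthonormal basis of $B$. We write $f\in\wedge^bB$ for the product of its elements, and
$f_i\in\wedge^{b-1}B$ for the product omitting the $i$-th one. If
$\omega_1,\ldots,\omega_b\in\wedge^2C$ are orthonormal and balanced, then
\begin{equation}\label{chi}
\frac1{\sqrt b}\sum_{i=1}^bf_i\wedge\omega_i\;\in\;\wedge^{b-1}B\otimes\wedge^2C
\end{equation}
is balanced. Indeed, both families being orthonormal, its density is the average of those of the
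$f_i\wedge\omega_i$. With two holes in $B$ we can afford a dimension count. This way of producing
scalar densities is classical, see for instance \cite{brv}.

\begin{lemma}\label{bal}
There exists a balanced vector
\begin{enumerate}
\item in $\wedge^{b-2}B\otimes\wedge^3C$, if $b\ge6$ and $c\ge4$, or if $b$ is even and $c=3$;
\item in $\wedge^{b-2}B\otimes\wedge^2C$, if $b,c\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c=3$ and $b$ is even, apply Lemma \ref{pairs} to $\wedge^2B^*\simeq\wedge^{b-2}B$.
In the other cases let $W$ be the space under consideration and $G=SL(B)\times SL(C)$.
In (1) we have $\dim W\ge\max(\frac53b^2,\frac{15}4c^2)$, so $b^2+c^2\le\frac{13}{15}\dim W$.
In (2) we have $\dim W\ge\frac94\max(b^2,c^2)$, so $b^2+c^2\le\frac89\dim W$.
Hence $\dim W>\dim G$. By Rosenlicht's theorem $W$ carries a nonconstant rational invariant, and
since $G$ has no nontrivial character, also a nonconstant polynomial invariant \cite{pv}. So
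there is a nonzero closed orbit. A vector $\chi$ of minimal norm in this orbit satisfies
$\langle\chi,X\chi\rangle=0$ for all $X$ in the Lie algebra of $G$ \cite{kn}. This means that
$\chi/\|\chi\|$ is balanced.
\end{proof}

\section{When the Pauli principle suffices}

We allow $d=\infty$ in the next statement. Then $V$ is a separable Hilbert space, $P_{N,\infty}$
consists of the nonincreasing sequences in $[0,1]$ with sum $N$, and $F_{N,\infty}$ of those for which
the diagonal operator with entries $\lambda_i$ is the density of a unit vector of $\wedge^NV$.

\begin{thm}\label{main}
Let $2\le N<d\le\infty$ and $\kappa_N=\max(2,\frac{3N}{N+3})$. If $\lambda\in P_{N,d}$ satisfies
\begin{equation}\label{suff}
\delta(\lambda)\ge\kappa_N(1-\lambda_N+\lambda_{N+1}),
\end{equation}
in particular if $\delta(\lambda)\ge\kappa_N$, then $\lambda\in F_{N,d}$. Conversely, for every
$\kappa<\kappa_N$ there are a finite $d$ and a point $\lambda\in P_{N,d}\setminus F_{N,d}$ with
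$\delta(\lambda)>\kappa$.
\end{thm}

By Lemma \ref{nec}, the inequality \eqref{suff} becomes necessary when $\kappa_N$ is replaced by $1$.
So for finite $d$ the whole boundary of $F_{N,d}$ relative to $P_{N,d}$ lies between these two
hyperplanes.

The proof has three steps. We begin with some pure profiles supported on three points. A convexity
argument then reduces the sufficiency of \eqref{suff} to these profiles. Two families of
counterexamples give the converse.

\subsection{States with two occupation numbers}
Let $u\in\{1,2\}$ and $M,v\ge3$. A profile supported in $\{-M,-u,v\}$ corresponds to $M$ particles
with occupation numbers
$$(s^{b},t^{u+v}),\qquad b=M-u,\quad s\ge t,$$
where exponents denote repetitions. It is determined by $t$, and $\delta=vt$. The mean number of holes
among the first $b$ orbitals is
$$\eta=b(1-s)=(u+v)t-u.$$

\begin{prop}\label{blocks}
Suppose that $Mv/(M+v)>2$. There is a pure profile $\sigma=\sigma(M,u,v)$ supported in
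$\{-M,-u,v\}$, with the following properties.
\begin{itemize}
\item[(A)] If $u=1$ and $b\le\binom v2$, then $\delta\le2$ and $\eta\le1$.
\item[(B)] If $u=1$ and $b>\binom v2$, then $\delta\le\kappa_v$ and $\eta\le2$.
\item[(C)] If $u=2$, then $\delta\le2$ and $\eta\le4/v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V=B\oplus C$ with $\dim B=b$ and $\dim C=u+v$, and write $C=\CC e\oplus C'$ for a unit vector $e$.
All direct sums are orthogonal. We construct a unit vector $\psi\in\wedge^MV$ whose density is
$s\,\mathrm{Id}_B\oplus t\,\mathrm{Id}_C$. The condition $s\ge t$ is equivalent to $vt\le Mv/(M+v)$.
It will hold automatically, since in each case $vt\le2$ or $vt=3v/(v+3)$, and $M\ge3$.
Let $v'\ge4$ be the even number among $v$ and $v+1$.

\medskip\noindent{\bf Case 1: $u=1$ and $b\le\binom{v'}2$.}
By Lemma \ref{pairs} we can form the vector \eqref{chi} with a space of dimension $v'$.
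If $v$ is odd, let $\psi$ be this vector in $\wedge^{b-1}B\otimes\wedge^2C$. Then $t=2/(v+1)$ and
$\eta=1$. If $v$ is even, let $\chi$ be this vector in $\wedge^{b-1}B\otimes\wedge^2C'$, and put
\begin{equation}\label{psi1}
\psi=\sqrt t\;f\wedge e+\sqrt{1-t}\;\chi
\end{equation}
with $t=2/(v+2)$. By (R2), applied to $C'$, the densities of the two terms add up. The occupation
is $t$ on $e$ and $2(1-t)/v=t$ on $C'$, and $\eta=1-t$. For both parities $vt<2$ and $\eta\le1$.
This proves (A) and part of (B).

\medskip\noindent{\bf Case 2: $u=1$, $b>\binom{v'}2$, and either $v\ge4$ or $b$ is even.}
Here $b\ge7$. We use \eqref{psi1} with $t=3/(v+3)$ and a balanced vector
$\chi\in\wedge^{b-2}B\otimes\wedge^3C'$, given by Lemma \ref{bal}. The occupation on $C'$ is
$3(1-t)/v=t$. We get $vt=3v/(v+3)$ and $\eta=2(1-t)$.

\medskip\noindent{\bf Case 3: $u=1$, $v=3$, and $b\ge7$ is odd.}
Split $B^*=B'\oplus B''$ with $\dim B'=3$. Let $\theta_1,\theta_2,\theta_3$ be the monomial basis of
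$\wedge^2B'$, and let $\omega_0,\ldots,\omega_3\in\wedge^2B''$ be orthonormal and balanced. With
$x=5/(6b)$, put
$$\alpha_0=\sqrt{1/3}\;\omega_0,\qquad\alpha_i=\sqrt x\;\theta_i+\sqrt{1/6-x}\;\omega_i\quad(i=1,2,3).$$
These vectors are orthogonal, with squared norms $\frac13,\frac16,\frac16,\frac16$. The sum of their
densities is $2x$ on $B'$ and $2(\frac56-3x)/(b-3)=2x$ on $B''$, so it is scalar. It remains scalar when we
regard the $\alpha_i$ as elements of $\wedge^{b-2}B\simeq\wedge^2B^*$. Complete $e_0=e$ to an orthonormal
basis $e_0,\ldots,e_3$ of $C$, let $\phi_i\in\wedge^3C$ be the monomial omitting $e_i$, and put
$$\psi=\sqrt{1/6}\;f\wedge e_0+\sum_{i=0}^3\alpha_i\wedge\phi_i .$$
By (R2), and since both families $(\alpha_i)$ and $(\phi_i)$ are orthogonal, the densities of the five
terms add up. The result is scalar on $B$. It equals $\frac16+\frac36$ on $e_0$ and $\frac13+\frac26$ on
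$e_1,e_2,e_3$. Thus $t=2/3$, $vt=2$ and $\eta=5/3$. This completes (B).

\medskip\noindent{\bf Case 4: $u=2$.}
It is enough to achieve $t\le2/v$, since then $\eta=(v+2)t-2\le4/v$. If $v$ is even, take
$\psi=f\wedge\omega$ with $\omega\in\wedge^2C$ balanced, so that $t=2/(v+2)$. If $v$ is odd, $C'$ has even
dimension $v'=v+1$. Let $\omega_0,\omega_1,\ldots$ be a basis of $\wedge^2C'$ as in Lemma \ref{pairs}. We take
$$\psi=\sqrt{1-t}\;f\wedge\omega_0+\sqrt t\;\chi\wedge e,$$
with the following choices of $\chi$ and $t$.

If $b<\binom{v'}2$, let $\chi$ be given by \eqref{chi} and $t=2/(v+1)$. Only an operator that exchanges a
particle between $B$ and $\CC e$ could connect the two terms. Its matrix coefficient vanishes, because
$\omega_0$ is orthogonal to $\omega_1,\ldots,\omega_b$. So the densities add up, and the occupation is $t$ both
on $e$ and on $C'$.

If $b\ge\binom{v'}2\ge6$, let $\chi\in\wedge^{b-2}B\otimes\wedge^3C'$ be balanced and $t=2/v$. The densities
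add up by (R2), applied to $B$. The occupation is $t$ on $e$ and $(2+t)/(v+1)=t$ on $C'$.
\end{proof}

\begin{exm}
For $(M,u,v)=(3,2,7)$ the space $B$ is a line, and we obtain
$\psi=\frac{\sqrt3}2f\wedge\omega_0+\frac12\omega_1\wedge e$ in $\wedge^3\CC^{10}$. Its occupation numbers are
$(\frac34,\frac14,\ldots,\frac14)$. They give equality in the constraint $\lambda_1+\lambda_{10}\le1$ of \cite{ak}.
\end{exm}

\subsection{The condition is sufficient}
We state the convexity argument for an arbitrary linear form, since it will serve again in Section 4.

\begin{lemma}\label{crit}
Let $S\subset\ZZ\setminus\{0\}$ be finite, and let $L(m)=\sum_{j\in S}\ell_jm_j$ be a linear form. Assume the
following.
\begin{itemize}
\item[(i)] If $\{-a,v\}\subset S$ with $a,v\ge1$ and $\min(a,v)\le2$, then $L(\pi_{a,v})<1$.
\item[(ii)] If $\{-M,-u,v\}\subset S$ with $u\in\{1,2\}$, $M,v\ge3$ and $L(\pi_{M,v})>1$, then this triple supports a
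pure profile $\sigma$ with $L(\sigma)\le1$. The same holds for the triples $\{M,u,-v\}\subset S$ with $L(\pi_{v,M})>1$.
\end{itemize}
Then every profile $m$ supported in $S\cup\{0\}$ with $L(m)\ge1-m_0$ is pure.
\end{lemma}

\begin{proof}
The Dirac mass at $0$ is pure, so after removing it and rescaling we may assume that $m_0=0$. The profiles
supported in $S$ with $L\ge1$ form a polytope, and by convexity we may assume that $m$ is a vertex. This polytope
is cut out of a simplex by one equation and one inequality. So either $m$ has two atoms, or it has three and $L(m)=1$.
In the first case $m$ is pure by (i) and \eqref{two}.

In the second case we may suppose, up to reflecting everything, that the atoms are $-M<-u<0<v$. The profiles
supported in this triple form the segment from $\pi_{u,v}$ to $\pi_{M,v}$, and $m$ is interior to it.
If $u,v\ge3$, both ends are pure. Otherwise $L(\pi_{u,v})<1$ by (i), hence $L(\pi_{M,v})>1$. Using (i) again
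we get $M,v\ge3$, and therefore $u\le2$. Now (ii) gives a pure profile $\sigma$ on the segment with
$L(\sigma)\le L(m)<L(\pi_{M,v})$. So $m$ lies between the pure profiles $\sigma$ and $\pi_{M,v}$.
\end{proof}

\noindent{\bf Finite dimension.}
Apply the lemma to $S=\{-N,\ldots,d-N\}\setminus\{0\}$ and $L=\delta/\kappa_N$. Condition (i) follows from
\eqref{two}. In (ii) we have $Mv/(M+v)>\kappa_N\ge2$, and we take $\sigma(M,u,v)$ or its reflection, which has
the same $\delta$. In cases (A) and (C) we have $\delta(\sigma)\le2$. In case (B) we have $v\le\binom v2<M$.
One of $-M$ and $-v$ belongs to $S$, so
\begin{equation}\label{small}
v\le N\qquad\text{in case (B)},
\end{equation}
and $\delta(\sigma)\le\kappa_v\le\kappa_N$. Thus \eqref{suff} implies purity.

\medskip\noindent{\bf Infinite dimension.}
A point $\lambda\in P_{N,\infty}$ defines, by the same formula as before, a probability measure $m$ with mean zero on
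the integers $j\ge-N$. For $R\ge1$, replace its part on $[R,\infty)$ by a measure with the same mass and the same first
moment, supported on two consecutive integers $\ge R$. We get a profile with the same $\delta$ and $m_0$, whose
occupation numbers $\lambda^R_i$ agree with $\lambda_i$ for $i\le N+R$. By the finite case there is a unit vector $\psi_R$
whose density, in a fixed orthonormal basis of $V$, is diagonal with entries $\lambda_i^R$. For $n\le N+R$, the squared
distance from $\psi_R$ to $\wedge^N\CC^n$ is at most $\sum_{i>n}\lambda^R_i=\sum_{i>n}\lambda_i$. Hence the sequence
$(\psi_R)$ has a subsequence converging in norm, and its limit has the required density.

\subsection{The constant is optimal}
For odd $v$ the profile $\pi_{2,v}$ is not pure, by Theorem \ref{flat}. It occurs for every $N\ge2$, and
$\delta(\pi_{2,v})$ tends to $2$ as $v$ grows. It remains to approach $3N/(N+3)$.

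Fix $t$ with $\frac1{N+1}<t<\frac3{N+3}$. For large $b$ consider the point
$$\lambda=\big((1-t)^{N+1},y^b\big)\in P_{N,N+1+b},\qquad by=(N+1)t-1,$$
where exponents again denote repetitions. We have $\delta(\lambda)=Nt$. Suppose that $\lambda$ comes from a unit vector $\psi$.
Let $C$ and $B$ be the eigenspaces of dimensions $N+1$ and $b$. Let $\psi_k$ be the component of $\psi$ with $k$ particles
in $B$, and $w_k=\|\psi_k\|^2$.

Every vector of $\wedge^NC$ is decomposable, so some unit vector of $C$ is unoccupied in $\psi_0$. By (R1) its occupation in
$\psi$ is at most $1-w_0$, whence $w_0\le t$. Next, $\psi_1\in\wedge^{N-1}C\otimes B$. Its density on $B$ has trace $w_1$ and
rank at most $\binom{N+1}2$, and by (R1) its eigenvalues are at most $y$. So $w_1\le\binom{N+1}2y$, and
$$(N+1)t-1=\sum_kkw_k\ge2-2w_0-w_1\ge2-2t-\binom{N+1}2y.$$
Since $(N+3)t<3$ and $y$ tends to zero, this fails for large $b$. Letting $t$ tend to $3/(N+3)$ completes the proof of
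Theorem \ref{main}.\qed

\subsection{Plethysm and spin}
In the rest of the paper $d$ is finite. Theorems \ref{convex} and \ref{main} give at once:

\begin{cor}
Let $\mu$ be a partition of $nN$ with at most $\dim V$ parts and $\mu_1\le n$, where $N\ge2$. If $\mu$ has at least $\kappa_Nn$ boxes
below its $N$-th row, then $S_{k\mu}V$ occurs in $S^{kn}(\wedge^NV)$ for some $k\ge1$.
\end{cor}

The orbital part of a state of $r+r'$ electrons with total spin $(r'-r)/2$ is described by $S_\nu V$, where $\nu$ has two
columns, of lengths $r\le r'$. Pauli's principle then becomes the dominance condition $\lambda\preceq\nu$. For $r=r'$ there is no other
constraint \cite{ak}. For arbitrary spin we get the following statement, whose constant we have not tried to optimize.

\begin{cor}
Let $\lambda\preceq\nu$ be a nonincreasing real vector with $\sum_{i\le r}(2-\lambda_i)\ge6$ and $\sum_{i>r'}\lambda_i\ge6$.
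Then $\lambda$ is the spectrum of the density of a unit vector of $S_\nu V$.
\end{cor}

\begin{proof}
Put $z_i=\min(\lambda_i,2-\lambda_i)$. If $j$ of the $\lambda_i$ exceed $1$, then $\lambda_1+\cdots+\lambda_j\le r+j$ gives
$\sum z_i\ge r'-r$. Choose $\theta\in[0,1]$ with $\theta\sum z_i=r'-r$. The vectors $x=(\lambda-\theta z)/2$ and
$x'=(\lambda+\theta z)/2$ are nonincreasing, and belong to $P_{r,d}$ and $P_{r',d}$. Since $x_i\le\lambda_i/2\le x_i'$, both have
$\delta\ge3$, so they are pure.

It remains to see that the polytope of $S_\nu V$ contains $F_{r,d}+F_{r',d}$. It is enough to treat rational $x$ and $x'$.
By Theorem \ref{convex}, the domain $R=\bigoplus_nS^n(\wedge^rV)\otimes S^n(\wedge^{r'}V)$ contains a highest weight vector $\xi$ of some
degree $n>0$ and weight $n(x+x')$. The Cartan product of two nonzero vectors is nonzero, so the linear system
$S_\nu V\subset R_1$ has no base point. Hence $R$ is finite over the subalgebra $R'$ generated by $S_\nu V$. Let $U$ be the maximal
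unipotent subgroup of $G=GL(V)$ fixing highest weight vectors. Since $G$ is reductive, $R^U=(R\otimes\CC[G/U])^G$ is integral over $(R')^U$.
Take an integral equation of $\xi$ of minimal degree $k$, homogeneous for the degree and the weight. Its constant term is nonzero, and is a highest
weight vector of $R'$ of degree $kn$ and weight $kn(x+x')$. We conclude by Theorem \ref{convex}.
\end{proof}

\section{The excluded volume}

Let $H=\{x\in[0,1]^d,\ \sum x_i=N\}$, with the Lebesgue measure in any $d-1$ of the coordinates. Classically
$\vol H=A_{N,d}/(d-1)!$, where
$$A_{N,d}=\sum_{k=0}^{N-1}(-1)^k\binom dk(N-k)^{d-1}$$
is an Eulerian number. Let $E\subset H$ be the set of points whose nonincreasing rearrangement is not in $F_{N,d}$, so that
$\varepsilon_{N,d}=\vol E/\vol H$. By reflection we may assume that $N\le d/2$.

\begin{thm}\label{volume}
For $2\le N\le d/2$ we have, with an absolute implied constant,
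$$\varepsilon_{N,d}=\frac{2^{d-N}}{A_{N,d}}\binom dN^2\,d^{\,O(\min(N,\sqrt d))}.$$
\end{thm}

For fixed $N$ we have $A_{N,d}\sim N^{d-1}$, so $\varepsilon_{N,d}$ equals $(2/N)^d$ up to a polynomial factor. If $N/d$ tends to a positive
limit, then $\vol H=e^{O(d)}$ and $\varepsilon_{N,d}=d^{-d}e^{O(d)}$. These are the estimates announced in the introduction.

Theorem \ref{main} alone would lose an exponential factor when $N>6$. So we first prove a second sufficient condition, which ignores the
orbitals with index close to $N$. Then we bound $\vol E$ from both sides.

\subsection{A second sufficient condition}
Put $K=\max\big(4,\min(N,\lceil\sqrt{2d}\,\rceil)\big)$ and
$$h=\sum_{i\le N-K}(1-\lambda_i)=\sum_{j<-K}(|j|-K)m_j,\qquad p=\sum_{i>N+K}\lambda_i=\sum_{j>K}(j-K)m_j.$$

\begin{prop}\label{second}
If $\lambda\in P_{N,d}\setminus F_{N,d}$, then $h<2$, $p<2$ and $hp<2$.
\end{prop}

\begin{proof}
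Let $S=\{-N,\ldots,d-N\}\setminus\{0\}$. We claim that Lemma \ref{crit} applies to each of the forms
\begin{equation}\label{forms}
\frac h2\ \text{ and }\ \frac p2\ \text{ on }S,\qquad\frac{2h+p}4\ \text{ on }S\setminus\{1\},\qquad\frac{h+2p}4\ \text{ on }S\setminus\{-1\}.
\end{equation}
Let $L$ be one of them. If $\min(a,v)\le K$, then $h$ or $p$ vanishes on $\pi_{a,v}$, so $L(\pi_{a,v})\le\delta(\pi_{a,v})/2$. This gives (i).
It also shows that $L(\pi_{a,v})>1$ implies $av/(a+v)>2$, this inequality being automatic when $a,v>K$. So in (ii) we can use
$\sigma=\sigma(M,u,v)$ or its reflection, and reflecting exchanges $h$ and $p$. We have $h(\sigma)\le\eta$ and
$p(\sigma)=\max(v-K,0)\,\delta/v$.
\begin{itemize}
\item In case (A), $h\le1$ and $p\le2$. The first three forms are at most $1$ on $\sigma$. The fourth is not concerned, since the triple contains $-1$.
\item In case (B), $v\le N$ by \eqref{small} and $\binom v2<d$, so $v\le K$. Thus $p=0$ and $h\le2$.
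\item In case (C), $h\le4/v$ and $p\le\max(2-8/v,0)$.
\end{itemize}
In the last two cases $h+p\le2$, so all four forms are at most $1$. The reflected triples are treated symmetrically, and the claim follows.

The first two forms show that $m$ is pure if $h\ge2$ or $p\ge2$. Suppose now that $h,p<2$ and $hp\ge2$. Then $h,p>1$, and both $2h+p$ and $h+2p$ are at
least $2\sqrt{2hp}\ge4$. To use the last two forms we must get rid of one of the atoms $\pm1$.

Let $-M,M'\in S$ with $M,M'>K$. Take spaces $B,B'$ of dimensions $b=M-1\ge4$ and $b'=M'-1\ge4$, and a balanced vector
$\chi\in\wedge^{b-2}B\otimes\wedge^2B'$ (Lemma \ref{bal}). By (R2) the vector
$$\tfrac1{\sqrt2}(f\wedge e+\chi\wedge e')\in\wedge^M(B\oplus\CC e\oplus\CC e'\oplus B')$$
has occupation $1-1/b$ on $B$, $1/2$ on $e$ and $e'$, and $1/b'$ on $B'$. Its profile $\tau_{M,M'}$ is supported on $\{-M,-1,1,M'\}$ and has $h,p\le1$.

Write $m=\theta\tau+(1-\theta)m'$, where $\tau$ is a convex combination of the $\tau_{M,M'}$, $m'$ is a profile supported in $S\cup\{0\}$, and
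$\theta\in[0,1]$ is as large as possible. If $\theta=1$, then $m$ is pure. Otherwise $h(m')$ and $p(m')$ are positive, since $h(m),p(m)>1$. So $m'$ has atoms
$-M<-K$ and $M'>K$, and by the maximality of $\theta$ it cannot also have atoms at both $-1$ and $1$. Hence one of the last two forms $L$ in \eqref{forms}
applies to $m'$. As $L(m)\ge1$ and $L(\tau)\le3/4$, we have $L(m')\ge1$. So $m'$ is pure, and so is $m$.
\end{proof}

\subsection{Upper and lower bounds}
The set $E$ is open in $H$ and nonempty, so $0<\varepsilon_{N,d}\le1$ and we may assume that $d$ is large. We must show that
\begin{equation}\label{goal}
\vol E=\binom dN\frac{2^{d-N}}{N!\,(d-N)!}\,d^{\,O(K)}.
\end{equation}

\medskip\noindent{\bf The upper bound.}
Put $a=\max(N-K,0)$ and $n=d-N-K$, so that $n\ge\max(a,1)$ and $1\le d-a-n\le2K$. There are at most $d^{2K}\binom dN$ ways to choose the positions
of the $a$ largest and of the $n$ smallest coordinates of a point of $E$. Fix such a choice, and compute the volume by omitting one of the remaining
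coordinates. The other remaining ones range in $[0,1]$. If $a\ge1$, Proposition \ref{second} bounds the volume by
$$\iint_{0\le h,p<2,\ hp<2}\frac{h^{a-1}p^{n-1}}{(a-1)!\,(n-1)!}\,dh\,dp\;\le\;\frac{2^{n+1}}{(a-1)!\,(n-1)!},$$
because $h^{a-1}p^{n-1}=(hp)^{a-1}p^{n-a}\le2^{n-1}$. If $a=0$, it bounds the volume by $2^n/n!$. Both quantities are at most
$d^{O(K)}2^{d-N}/(N!\,(d-N)!)$, as required.

\medskip\noindent{\bf The lower bound.}
Put $z=8(\log d)/d$. For a set $I$ of $N-1$ indices, let $E_I\subset H$ be defined by
$$1-2z\le q\le1-z,\quad\text{where } q=\sum_{i\in I}(1-x_i),\qquad\text{and}\qquad x_i<z\ \text{ for } i\notin I.$$
On $E_I$ we have $x_i\ge1-q\ge z$ for $i\in I$. So $I$ is the set of positions of the $N-1$ largest coordinates, and the $E_I$ are disjoint.
The $N$-th largest coordinate is less than $1-q$, so $E_I\subset E$ by Lemma \ref{nec}.

Fix the coordinates indexed by $I$. The nonnegative vectors $(x_i)_{i\notin I}$ with sum $1+q$ form a simplex of volume $(1+q)^{d-N}/(d-N)!$.
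A given coordinate is at least $z$ on a fraction at most $(1-z/2)^{d-N}\le d^{-2}$ of this simplex. So at least half of it lies in $E_I$, and
$$\vol E_I\ge\frac12\int_{1-2z}^{1-z}\frac{q^{N-2}}{(N-2)!}\,\frac{(1+q)^{d-N}}{(d-N)!}\,dq\ge\frac z2\,(1-2z)^d\,\frac{2^{d-N}}{N!\,(d-N)!}.$$
Since $(1-2z)^d\ge d^{-17}$ for large $d$, and there are $\binom d{N-1}\ge\frac1d\binom dN$ sets $I$, this proves \eqref{goal} and Theorem \ref{volume}.\qed

\begin{thebibliography}{BDR}

\bibitem[AK]{ak}
Altunbulak M., Klyachko A., {\it The Pauli principle revisited},
Comm. Math. Phys. {\bf 282} (2008), 287--322.

\bibitem[BD]{bd}
Borland R.E., Dennis K., {\it The conditions on the one-matrix for three-body fermion wavefunctions
with one-rank equal to six}, J. Phys. B {\bf 5} (1972), 7--15.

\bibitem[BRV]{brv}
Bryan J., Reichstein Z., Van Raamsdonk M., {\it Existence of locally maximally entangled quantum states
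via geometric invariant theory}, Ann. Henri Poincar\'e {\bf 19} (2018), 2491--2511.

\bibitem[BDR]{bdr}
Bulois M., Denis R., Ressayre N., {\it An algorithm to compute the Kronecker cone and other moment cones},
arXiv:2505.08812.

\bibitem[Co]{co}
Coleman A.J., {\it Structure of fermion density matrices}, Rev. Modern Phys. {\bf 35} (1963), 668--686.

\bibitem[KN]{kn}
Kempf G., Ness L., {\it The length of vectors in representation spaces}, in Algebraic geometry
(Copenhagen, 1978), 233--243, Lecture Notes in Math. {\bf 732}, Springer 1979.

\bibitem[Ki]{ki}
Kirwan F., {\it Convexity properties of the moment mapping, III}, Invent. Math. {\bf 77} (1984), 547--552.

\bibitem[MT]{mt}
Maciazek T., Tsanov V., {\it Quantum marginals from pure doubly excited states},
J. Phys. A {\bf 50} (2017), 465304.

\bibitem[Ne]{ne}
Ness L., {\it A stratification of the null cone via the moment map}, with an appendix by D. Mumford,
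Amer. J. Math. {\bf 106} (1984), 1281--1329.

\bibitem[PV]{pv}
Popov V.L., Vinberg E.B., {\it Invariant theory}, in Algebraic geometry IV,
Encyclopaedia Math. Sci. {\bf 55}, Springer 1994.

\bibitem[Re]{re}
Reuvers R., {\it Generalized Pauli constraints in large systems: the Pauli principle dominates},
J. Math. Phys. {\bf 62} (2021), 032204; arXiv:1911.00471.

\end{thebibliography}
\end{document}
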